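\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}\newcommand{\LL}{\mathbb L}
\newcommand{\kk}{\mathbf k}\newcommand{\h}{\hbar}\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak X}\newcommand{\W}{\mathcal W}\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\Ot}{\mathcal O^\tau}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}\newcommand{\G}{\mathcal G}
\newcommand{\Db}{\mathrm D^{\mathrm b}}\newcommand{\rhom}{R\mathcal{H}om}
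\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Constructibility and duality for holonomic modules
along singular Lagrangian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that $\rhom_{\W_\X}(\cL_1,\cL_0)$ is
constructible for regular holonomic modules with smooth supports over the
analytic deformation-quantization algebroid, and conjectured that smoothness
is superfluous. We prove the conjecture for supports with at worst nodes in
codimension one, and show that the microsupport is then exactly the normal
cone. Every other plane curve singularity gives a counterexample. The global
consequence of the conjecture is nevertheless true: holonomic modules on a
compact $\X$ form a Calabi-Yau category.
\end{abstract}

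\section*{Introduction}

Let $\X$ be a complex symplectic manifold and $\W_\X$ the algebroid of
\cite{PS}. Locally, its sections are Laurent series in $\h=\tau^{-1}$ with
Gevrey growth, and its constants form a subfield $\kk$ of $\C((\h))$. A
holonomic $\W_\X$-module is called regular if it is regular at the generic
points of its support. Let $\cL_0,\cL_1$ be regular holonomic with supports
$\Lambda_0,\Lambda_1$, and put $F=\rhom_{\W_\X}(\cL_1,\cL_0)$. For smooth
$\Lambda_i$, Kashiwara and Schapira \cite[Th.~7.4]{KS08} showed that $F$ is
constructible, has microsupport in the normal cone $C(\Lambda_0,\Lambda_1)$,
and satisfies duality. They conjectured the same for arbitrary supports
\cite[Conj.~7.5]{KS08}. For compact $\X$, this would make
$\Db_{\rm rh}(\W_\X)$ a Calabi-Yau category.

Later results concern other rings or other classes of modules. Over the formal
algebroid $\widehat\W_\X$, constructibility and duality hold for all holonomic
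modules, and the microsupport estimate holds for simple modules along smooth
Lagrangians \cite[Ch.~7]{KS12}. In the latter case the complex is described by
vanishing cycles \cite{SS,GS}. Global finiteness and duality for good modules,
that is, modules with a lattice on every relatively compact open set, are due
to Schapira and Schneiders (see \cite{S07}). Building on \cite{KK}, D'Agnolo and
Kashiwara \cite{DK} obtained a different Calabi-Yau category, over $\C$, from
regular holonomic microdifferential modules.

Here we answer the original questions.
\begin{itemize}
\item The conjecture holds if the $\Lambda_i$ have at worst nodes in
codimension one, whatever their singularities in higher codimension. This
includes all normal Lagrangian varieties. It also holds whenever $\dim\X=2$.
In these cases $SS(F)$ is equal to $C(\Lambda_0,\Lambda_1)$, and $F$ computes
the formal solutions (Theorem~\ref{main}).
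\item The conjecture is false in general, and the node is the only plane curve
singularity that can be allowed as a transversal type (Theorem~\ref{counter}).
For instance, on $T^*\C^2$ with coordinates $(x,y;u,v)$, take
$\cL_1=\W/(\W(x^3+u^3-\h)+\W v)$ and $\cL_0=\Ot e^{yx^2/2\h}$. Then $H^2(F)$ has
infinite-dimensional stalks.
\item The Calabi-Yau property holds for all holonomic modules, with no
assumption of regularity or goodness (Theorem~\ref{global}).
\end{itemize}
We do not characterize the individual pairs of modules for which $F$ is
constructible.

Let us outline the proof of the first statement. One reduces to $\cL_0=\Ot_X$.
Giving the fibre coordinates the size $\h^s$, $0<s<1$, yields varieties $C^s$,
modelled on those that define Laurent's slopes \cite{La}. If they are all conic,
a Levi condition holds. The theorem then follows from propagation, in the spirit
of Monteiro Fernandes (see \cite[Ch.~III]{S85}), and from the finiteness
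argument of \cite{KS08}. If one of them is not conic, a perturbation of
L\^e-Iomdine type produces a flat connection whose solutions grow like
$\exp(\h^{s-1})$ along a curve.

The main work is to exclude this growth. We let $\h$ tend to $0$ along an
ultrafilter, as in \cite{KNPS}, and attach Stokes matrices to the connection. In
codimension one they are defined over a field $\kappa$ of numbers of moderate
growth. Applying the derivations over $\kappa$ and a Hartogs argument, we find
that they are still defined over $\kappa$ at the points of the curve. The
maximum principle then gives the required bound.

\section{$\W$-modules along a Lagrangian submanifold}

We use the notation of \cite{KS08}, with $\h=\tau^{-1}$ and
$u_i=\h\partial_{x_i}$. Thus $\Ot(0)$ is the sheaf of series
$\sum_{k\ge0}f_k\h^k$ with $|f_k|\le C^{k+1}k!$ on compact sets,
$\Ot=\Ot(0)[\h^{-1}]$, and $\kk_0\subset\kk$ are the corresponding constants. A
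hat denotes the formal counterpart. We use freely the Weierstrass theorems for
$\W(0)$, their consequences for non-characteristic modules, and quantized
symplectic transformations \cite{S85,K03,PS}. We also need the following facts.

\begin{enumerate}[{\rm(R1)}]
\item A module regular along the graph of $d\varphi$ is locally a direct sum of
copies of $\Ot e^{\varphi/\h}$ \cite[Prop.~2.3]{KS08}.
\item In a coherent $\W$-module, an increasing union of coherent
$\W(0)$-submodules is coherent outside an involutive analytic set, namely its
locus of non-coherence \cite[Th.~2.5]{KS08}.
\item $\rhom(\cL_1,\cL_0)\simeq
\rhom(\cL_1\underline\boxtimes\mathrm D'_{\rm w}\cL_0,\mathcal C_\Delta)$, where
$\mathcal C_\Delta$ is simple along the diagonal \cite[Prop.~3.3]{KS08}.
\item On a holomorphically convex compact subset $K$ of a Stein manifold,
$\Ot(0)$ is acyclic and its sections form a DFN $\kk_0$-module. Restriction to a
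compact subset of the interior of $K$ is $\kk_0$-nuclear. In an inductive
sequence of nuclear quasi-isomorphisms between complexes of DFN $\kk_0$-modules
of fixed amplitude, the cohomology is finitely generated
(\cite{Ho}, \cite[Th.~4.3, Lem.~5.5]{KS08}).
\item For coherent $\cL_i$ there is a natural morphism
\begin{equation}\label{dual}
\rhom(\cL_1,\cL_0)\to\mathrm D_\X\bigl(\rhom(\cL_0,\cL_1[\dim\X])\bigr).
\end{equation}
It is an isomorphism if one of the two complexes is $\C$-constructible. If
moreover the $\cL_i$ are in degree $0$, both complexes are perverse
\cite[Th.~6.1 and proof of Cor.~7.6]{KS08}.
\item The normal cone of two Lagrangian varieties is isotropic
\cite[Prop.~7.1]{KS08}.
\end{enumerate}

Identify a manifold $X$ with the zero section of $T^*X$. Let
$\J\subset\W(0)|_X$ be the ideal generated by $\h$ and the $u_i$, and let
\[
\A=\bigcup_m\h^{-m}\J^m\subset\W|_X
\]
be the ring generated by $\W(0)$ and the $\partial_{x_i}$ (compare
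\cite[\S7.1]{KS12}). It acts on $\Ot(0)$, and one has $\A/\h\A=\mathcal D_X$ and
$\A[\h^{-1}]=\W|_X$. For the filtration by $m$, the ring $\operatorname{gr}\A$
is a quotient of a polynomial ring in central variables over $\W(0)$. Hence $\A$
and its Rees ring are Noetherian \cite[Appendix]{K03}. The stalks of $\A$ have
finite global dimension, since those of $\A/\h\A$ and $\A[\h^{-1}]$ do. So a
coherent $\A$-module locally has a bounded resolution by direct summands of
finite free modules.

An \emph{$\A$-lattice} of a coherent $\W$-module is a coherent $\A$-submodule
generating it along $X$. Passing to $\widehat\W$ does not change its reduction
modulo $\h$, so \cite[\S\S7.1--7.2]{KS12} gives:
\begin{enumerate}[{\rm(R7)}]
\item If $\N$ is an $\A$-lattice of a holonomic module, $\N/\h\N$ is a holonomic
$\mathcal D_X$-module. For holonomic $\widehat\W$-modules, the complexes in
\eqref{dual} are constructible and \eqref{dual} is an isomorphism.
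\end{enumerate}

An operator $\sum_{|\alpha|\le m}P_\alpha\partial^\alpha$, with
$P_\alpha\in\W(0)$, is \emph{non-characteristic} at $(x;\xi)\in T^*X$ if
$\sum_{|\alpha|=m}\sigma_0(P_\alpha)(x,0)\,\xi^\alpha\ne0$.

\section{Slopes}

Let $R$ be the stalk of $\W(0)$ at the origin, or the ring $\C[[x,u,t]]$ with
$t^q=\h$ and the Leibniz product. Given weights $w\ge0$ on the variables, with
$w(\h)=1$, let $w(P)$ be the least weight of a monomial of $P$, and $\ini_wP$ the
sum of the terms of that weight. We call $w$ \emph{admissible} if
$w(x_i)+w(u_i)<1$ for all $i$. Initial forms then multiply commutatively, and a
left ideal $I$ has an initial ideal $\ini_wI$. The next lemma is a familiar
principle of the theory of standard bases.

\begin{lemma}\label{standard}
Assume that $w_\e=w+\e w'$ is admissible for small $\e>0$. Then, for small
$\e>0$, the ideal $\ini_{w_\e}I$ is generated by the $\ini_{w'}\ini_wP$, $P\in I$.
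\end{lemma}
\begin{proof}
The completion of $R$ is faithfully flat, so completing commutes with
intersecting $I$ with the monomial ideals that define the weight filtrations. We
may therefore take $R$ formal.

A series has finitely many monomials minimal for divisibility. So for each $P$,
one has $\ini_{w_\e}P=\ini_{w'}\ini_wP$ when $\e$ is small. Order the monomials
by $w$, then $w'$, then degree, then lexicographically, and call leading the
smallest monomial of a series. Choose $G_1,\dots,G_l\in I$ whose leading
monomials generate those of $I$. For small $\e$, the $G_i$ keep their leading
monomials when $(w,w')$ is replaced by $w_\e$.

Divide $P\in I$ by the $G_i$ for this second order. The algorithm converges,
since the same leading monomials are selected by a strictly positive admissible
weight. The remainder lies in $I$ and has no monomial divisible by a leading one,
so it vanishes. Thus $P=\sum Q_iG_i$, where the nonzero terms have distinct
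leading monomials. Hence the $\ini_{w'}\ini_wG_i$ generate $\ini_{w_\e}I$. This
ideal is independent of $\e$, so it contains every $\ini_{w'}\ini_wP$.
\end{proof}

Let $e$ be a local section of a coherent $\W$-module and $\I$ its annihilator in
$\W(0)$. For $0\le s\le1$, write $\ini_s$ for the weights $(0,s,1)$ on
$(x,u,\h)$. For rational $s\in(0,1)$, set
\[
C^s(e)=\{(x;\xi)\in T^*X;\ (\ini_sP)(x,\xi,1)=0\text{ for all }P\in\I_x\}.
\]
The graded pieces of $\ini_s\I\subset\cO_X[u,\h]$ are $\cO_X$-coherent, so
$C^s(e)$ is analytic. It lies over $X\cap\supp e$. It does not depend on the
coordinates on $X$, since the weight filtration is generated by the $\h^k\J^m$.

\begin{lemma}\label{invol}
The set $C^s(e)$ is involutive. In particular, it is conic if the form
$\xi\,dx$ vanishes on it.
\end{lemma}
\begin{proof}
Write $1-s=d/q$, $t=\h^{1/q}$ and $\xi=\h^{-s}u$, so that
$[\xi_i,x_j]=t^d\delta_{ij}$. Let $A$ be the ring of elements of weight $\ge0$ in
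$\W_x[t]$, and let $N=Ae$. Then $A/tA=\cO_x[\xi]$, and both $N/tN$ and $N/t^dN$
have support $C^s(e)$. The ring $A/t^{2d}A$ is finite over its subring
$\cO_x[\xi]\oplus t^d\cO_x[\xi]$, which is a first-order deformation of
$\cO_x[\xi]$. The module $N/t^{2d}N$ is finitely generated over this subring and
free over $\C[t^d]/(t^{2d})$. Gabber's theorem \cite[Th.~II]{Ga} says that the
support of such a module is involutive. Finally, if $\xi\,dx$ is conormal to an
involutive variety, its Hamiltonian image, the Euler field, is tangent to it.
\end{proof}

\begin{definition}
A coherent module has \emph{no slopes} along $X$ if $C^s(e)$ is conic for every
local section $e$ and every rational $s\in(0,1)$.
\end{definition}

\begin{proposition}\label{levi}
Let $e$ be a section of a module without slopes, and put $C=C_X(\supp e)$. For
each $\theta\notin C$, the section $e$ is annihilated by an operator which is
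non-characteristic at $\theta$. Moreover $\operatorname{char}(\A e/\h\A e)=C$.
\end{proposition}
\begin{proof}
Work at a point of $X$, and let $Z_s$ be the zero set of $\ini_s\I$ in the space
of $(x,u,\h)$. For $0<s<1$, it is invariant under scaling $u$ and $\h$
separately. This is clear for irrational $s$ and follows from the hypothesis for
rational $s$. So the radical of $\ini_s\I$ is bihomogeneous, and it is unchanged
by taking initial forms for $\pm\deg_u$. By Lemma~\ref{standard}, $Z_s$ is
locally constant on $(0,1)$, hence constant.

Since $\ini_0\I=\sigma_0(\I)[\h]$, the same lemma at $s=0$ gives
$Z_s=C\times\C$. At $s=1$, it shows that the parts of top degree in $u$ of the
$\ini_1P$, $P\in\I$, also define $C\times\C$. These are, up to powers of $\h$,
the principal symbols of the annihilator of $e$ in $\A e/\h\A e$. This proves
the second assertion. If $\theta\notin C$, one of them is nonzero at
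$(\theta,\h=0)$. If its degree is $m$, then $P\in\J^m$ and $\h^{-m}P$ is
non-characteristic at $\theta$.
\end{proof}

\section{Solutions of modules without slopes}

\begin{lemma}\label{propag}
If $P$ is non-characteristic at $\theta$, then $\theta$ is not in the
microsupport of the complex $\Ot(0)\xrightarrow{P}\Ot(0)$.
\end{lemma}
\begin{proof}
If $m=0$, then $P$ is invertible. Otherwise take $\theta=(0;dx_1)$ and write
$x=(x_1,x')$. Weierstrass preparation, applied to $\h^mP\in\J^m$, reduces us to
\[
P=\partial_1^m+\sum_{|\alpha|\le m,\ \alpha_1<m}P_\alpha(x,u',\h)\,\partial^\alpha .
\]
Let $E_\rho$ be the Banach space of series $\sum f_{\alpha k}x'^\alpha\h^k$ with
norm
\[
\sum|f_{\alpha k}|\,\frac{|\alpha|!}{(|\alpha|+k)!}\,\rho^{|\alpha|+k}\e^k .
\]
Its elements are sections of $\Ot(0)$ on the open polydisc of radius $\rho$.
Conversely, each section near the closed polydisc lies in $E_\rho$ when $\e$ is
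small.

For $j\ge2$, the operators $x_j$, $u_j$ and $\h^l$ have norms at most $\rho$,
$\e$ and $(\e\rho)^l/l!$. So the $P_\alpha$ are bounded on $E_\rho$, uniformly
for small $\rho,\e,x_1$. Also $\partial_j\colon E_\rho\to E_{\rho'}$ has norm at
most $1/(\rho-\rho')$. The same holds for expansions at points $a$ near $0$. By
Ovsyannikov's theorem there is $\delta>0$, independent of $\e$, such that the
Cauchy problem for $P$ is uniquely solvable in $\Ot(0)$ near each small cone
\[
K=\{x;\ x_1-a_1\in[0,\delta\rho],\ |x'-a'|\le\rho-(x_1-a_1)/\delta\},
\]
and also near its base. Hence $P$ is onto on both compact sets, with the same
kernel. By (R4), this is the criterion of \cite[Prop.~5.1.1]{KS90}.
\end{proof}

\begin{proposition}\label{noslope}
Let $\M$ be a holonomic module without slopes along $X$, and put
$F=\rhom_\W(\M,\Ot)$. Then $F$ is perverse, $SS(F)=C_X(\supp\M)$, and
$F\otimes_\kk\widehat\kk\simeq\rhom_{\widehat\W}(\widehat\M,\widehat\cO^\tau)$.
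\end{proposition}
\begin{proof}
Locally, choose an $\A$-lattice $\N$ and put $F_0=\rhom_\A(\N,\Ot(0))$, so that
$F=F_0\otimes\kk$. Let $\theta\notin C_X(\supp\M)$; we may assume that $\theta$
is not on the zero section. By Proposition~\ref{levi}, $\theta$ is outside the
support of $\operatorname{gr}\N$ for a good filtration. This property passes to
subquotients, and it means that each section is annihilated by an operator
non-characteristic at $\theta$. So $\N$ has resolutions of any given length by
finite sums of modules $\A/\A P$ with $P$ non-characteristic at $\theta$.
Lemma~\ref{propag} gives $\theta\notin SS(F_0)$.

By (R6), $F_0$ is weakly $\C$-constructible. Hence $R\Gamma(K;F_0)$ is
independent of the radius of a small closed ball $K$ with given centre, and (R4)
shows that its cohomology is finitely generated. Thus $F_0$ and $F$ are
constructible, and $F$ is perverse by (R5).

The complex $R\Gamma(K;F_0)$ is represented by direct summands of powers of
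$\Gamma(K;\Ot(0))$. As its cohomology is finitely generated, tensoring with
$\widehat\kk_0$ amounts to $\h$-adic completion, which replaces
$\Gamma(K;\Ot(0))$ by $\cO(K)[[\h]]$. Shrinking $K$ gives the last assertion.

Finally, $F$ has the same local Euler characteristics as the perverse sheaf
$F_0\otimes^L_{\kk_0}\C=\rhom_{\mathcal D}(\N/\h\N,\cO)$. The two have the same
characteristic cycle, so $SS(F)=\operatorname{char}(\N/\h\N)$. For $\M=\W e$,
this is $C_X(\supp e)$ by Proposition~\ref{levi}. In general, each submodule
$\W e$ gives a perverse quotient of $F$, so $SS(F)$ contains every
$C_X(\supp e)$.
\end{proof}

\section{Asymptotic solutions I}

We now give $\h$ positive values. A function is \emph{small} if it is
$O(e^{-c/\h})$ for some $c>0$, locally uniformly in the other variables. A
section $\sum f_k\h^k$ of $\Ot$ has local \emph{realizations}
$\sum_{k\le c/\h}f_k\h^k$, for $c>0$ close to $0$. Modulo small functions, they
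are well defined and compatible with products, derivatives and composition with
holomorphic functions \cite{Sj}. We keep the same letter for a series and its
realization.

Let $\mathcal R$ be the set of functions $a\,\h^Lb$ modulo small ones, where $L$
is a square matrix over $\kk_0$, and $a,b$ are a row and a column over $\kk$.
Direct sums and tensor products show that $\mathcal R$ is a ring. It contains
$\kk$.

\begin{lemma}\label{ultra}
There is an ultrafilter on $(0,1)$, converging to $0$, along which every nonzero
$f\in\mathcal R$ satisfies $|f|\ge e^{-\log^2\h}$.
\end{lemma}
\begin{proof}
Split $L$ according to the eigenvalues of $L(0)$, and write
$f=\sum_\mu\h^\mu a_\mu\h^{N_\mu}b_\mu$, with the $\mu\in\C$ distinct modulo
$\mathbb Z$ and $N_\mu(0)$ nilpotent. Then $f$ has an asymptotic expansion in the
$\h^{\mu+j}\log^k\h$. If it vanishes, all $a_\mu N_\mu^kb_\mu$ vanish in $\kk$,
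and $f$ is small by the Cayley-Hamilton theorem. Such expansions form an integral
domain. Hence a finite product of nonzero elements is not $O(\h^\infty)$, and all
its factors exceed a fixed power of $\h$ along a common sequence. So the sets
defined by the required inequalities have the finite intersection property near
$0$.
\end{proof}

From now on, limits and estimates are taken along this ultrafilter. For a
function $a(\h)$, put $\deg a=\lim\h\log|a|$, and define
\[
\K=\{\deg<\infty\}/\{\deg=-\infty\},\qquad \LL=\{\deg\le0\}/\{\deg<0\}.
\]
Then $\K$ is Robinson's algebraically closed valued field, with residue field
$\LL$. A diagonal argument shows that nested sequences of balls in $\K$ have
nonempty intersection. By Kaplansky's theorem \cite{Ka}, we may identify $\K$
with the Hahn field $\LL((T^{\mathbb R}))$. In particular $\LL\subset\K$, and a
derivation $\delta$ of $\LL$ acts on $\K$ coefficientwise, with
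$\deg\delta a\le\deg a$.

Call $a$ \emph{moderate} if $|a|\le\exp|\log\h|^N$ for some $N$. Let $\kappa$ be
the algebraic closure in $\LL$ of the fraction field of $\mathcal R$. By
Lemma~\ref{ultra}, \emph{every element of $\kappa$ is moderate}.

\medskip
Let $X$ be a small ball centred at $0\in\C^n$. Let $\M$ be regular holonomic,
with support $\Lambda$ finite over $X$ and having a single point over $0$. For
$q\in\Lambda$ over $x$, the stalk at $q$ of a $\W(0)$-lattice of $\M$ is finite
over the regular local ring $\Ot(0)_x$. The Fitting ideals of $\M_q$ over $\Ot_x$
are stable under the $\partial_i$, hence trivial. So $\M_q$ is projective and has
a finite free resolution, and it is therefore stably free. We replace $\M$ by
$\M^{n+2}$. Then every $\M_q$ is free, by Bass's cancellation theorem.

Choose a basis $f$ of $\pi_*\M$, written as a column of length $r$, and write
$df=\Theta f$.

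\begin{lemma}\label{psi}
After shrinking $X$, there is an invertible matrix $\Psi(x,\h)$, holomorphic in
$x$, such that $\Psi(0)=1$, $d\Psi\,\Psi^{-1}-\Theta$ is small, and
\begin{equation}\label{lip}
\|\Psi(x)\Psi(x')^{-1}\|\le\h^{-N}e^{A|x-x'|/\h}
\end{equation}
for some $N,A$. Near a point over which $\Lambda$ lies in the zero section, $A$
may be taken arbitrarily close to $0$.
\end{lemma}
\begin{proof}
Let $e$ be a minimal system of generators of a lattice over $\Ot(0)_x$. Then
$e=Pf$ and $f=P'e$ with $P,P'$ over $\Ot$, and $\h\partial_ie=A_ie$ with $A_i$
over $\Ot(0)$. If $d\sigma=(\Theta+\text{small})\sigma$ along a segment,
Gronwall's lemma for $P\sigma$ gives the bound \eqref{lip} for $\sigma$. Under
the last hypothesis, the $A_i(x,0)$ commute and are nilpotent, so their norms can
be made close to $0$ by a constant change of generators.

Define $\Psi$ by integrating $\Theta$ along rays. Then $d\Psi\,\Psi^{-1}-\Theta$
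is an integral of the curvature, which is small, conjugated by matrices bounded
by $\h^{-N}e^{A|x|/\h}$. So it is small near $0$.
\end{proof}

The form $u\,dx$ has a continuous primitive $\varphi$ on $\Lambda$
\cite[Prop.~2.5.3]{DK}. Let $\Delta\subset X$ be a hypersurface outside which
$\Lambda$ is an unramified covering. Near $x\notin\Delta$, (R1) gives a formal
fundamental solution $Ge^{\Phi/\h}$. Here $G\in GL_r(\Ot)$ and
$\Phi=\diag(\varphi_j)$, the $\varphi_j$ being the branches of $\varphi$ with
repetitions. Up to the order of the columns, $G$ is unique modulo matrices over
$\kk$ which are block diagonal, with one block for each sheet. Put
$\varphi_{ij}=\varphi_i-\varphi_j$.

\begin{definition}
A matrix $B\in GL_r(\K)$ is a \emph{WKB basis} at $x\notin\Delta$ if
$\Psi Be^{-\Phi/\h}-G$ is small at $x$ for some choice of $G$.
\end{definition}

Such bases exist, and by \eqref{lip} they remain WKB near $x$. If $B$ and $BH$
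are WKB at $x$, with the same ordering, there is a block diagonal $H_0$ over
$\kk$ such that
\begin{equation}\label{trans}
\deg(H-H_0)_{ij}+\re\varphi_{ij}(x)<0\quad\text{for all }i,j.
\end{equation}

Let $x_0$ be a point over which $\varphi$ takes a single value. Take a generic
line through $x_0$, with a coordinate $w$ centred there. For distinct sheets,
$\varphi_{ij}\sim cw^k$ on this line, with $c\ne0$ and $k>0$ rational. The
directions in which some $\re(cw^k)$ vanishes are the \emph{Stokes directions}.

\begin{lemma}\label{sector}
Every direction lies in an arbitrarily narrow open sector $S$, whose edges are
not Stokes directions, such that one basis $B$ is WKB at all points of $S$.
\end{lemma}
\begin{proof}
In the coordinate $\log w$, the sector is a half-strip. If it is narrow and
short, each nonzero $\re\varphi_{ij}$ is monotone along both edges, and also in
a fixed generic transversal direction. Exhaust $S$ by compact parallelograms
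$Q_l$ with sides in these directions. For each $(i,j)$, every point of $Q_l$ is
reached from one corner $w_{ij}$ by a path of bounded length on which
$\re\varphi_{ij}$ does not increase. On $Q_l$, the matrix $Y=G^{-1}\Psi$
satisfies $Y'=(\Phi'/\h+R)Y$ with $R$ small. Following Levinson and Hukuhara,
solve
\[
N_{ij}(w)=\int_{w_{ij}}^we^{(\varphi_{ij}(w)-\varphi_{ij}(w'))/\h}
\bigl(R(1+N)\bigr)_{ij}(w')\,dw'
\]
by contraction. Then $N$ is small and $(1+N)e^{\Phi/\h}=YB_l$, where $B_l$ is
WKB on $Q_l$.

Put $B=B_{l(\h)}$, with $l(\h)\to\infty$ so slowly that
$(\Psi Be^{-\Phi/\h})^{\pm1}$ has degree $\le0$ on each $Q_l$. Then
$H_l=B_l^{-1}B$ satisfies $\deg(H_l^{\pm1})_{ij}+\re\varphi_{ij}\le0$ on $Q_l$.
For distinct sheets the inequality is strict in the interior, because
$\re\varphi_{ij}$ has no local maximum. So dividing $B$ by the block diagonal
part of $H_l$ makes it WKB inside $Q_l$, for the given $G$. Comparing inside
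$Q_1$ shows that the residue of this block diagonal part is independent of $l$.
One division therefore works for all $l$.
\end{proof}

A \emph{Stokes system} at $x_0$ is a finite family of such pairs $(S_a,B_a)$
covering all directions. By \eqref{lip}, $(\Psi B_ae^{-\Phi/\h})^{\pm1}$ has
degree $\le0$ at the vertex $x_0$ too. Hence $H_{ab}=B_a^{-1}B_b$ has a residue
$\overline H_{ab}\in GL_r(\LL)$. The system is \emph{rational} if all
$\overline H_{ab}$ have entries in $\kappa$.

Two modifications preserve the WKB property.
\begin{enumerate}[{\rm(M1)}]
\item Let $U_a$ be the unipotent group of matrices $1+N$ with $N_{ij}=0$ unless
$\re\varphi_{ij}<0$ on $S_a$. We may multiply $B_a$ on the right by an element of
$U_a(\LL)$.
\item After shortening the sectors, we may replace each $B_a$ by
$B_1\overline H_{1a}$. Then $H_{ab}=\overline H_{ab}$.
\end{enumerate}

\begin{lemma}\label{max}
If the system is rational and $\varphi=0$ over $x_0$, the matrices
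$(\Psi(x_0)B_a)^{\pm1}$ are moderate.
\end{lemma}
\begin{proof}
Apply (M2), and fix a circle $|w|=\rho$ covered by the sectors. Put
$g_a=\log\|\Psi B_ae^{-\Phi/\h}\|$ on $S_a$, and $g_0=\log\|\Psi B_1\|$ on
$S_0=\{|w|<\h\}$. These functions are subharmonic. By \eqref{trans},
$(H_{ab})_{ij}=0$ unless $\re\varphi_{ij}\le0$ on $S_a\cap S_b$. Also $\Phi/\h$ is
bounded on $S_0$. So, with $T=|\log\h|^N$ and $N$ large, we have
$|g_a-g_b|\le T$ on all overlaps, and $g_a\le T$ on compact arcs of the circle.

Choose functions $\chi_a$ with values in $[0,1]$, supported in $S_a$, with
$\max_a\chi_a=1$. We take them constant on $|w|\le\h/e$, with second derivatives
in $\log w$ bounded independently of $\h$. For a large constant $C$, the function
\[
\max_{a;\,w\in S_a}(g_a+2T\chi_a)+CT\max(0,\log|w/\h|+2)^2
\]
is subharmonic on the disc. Indeed, the last term compensates the Laplacians of
the $\chi_a$, and near the boundary of $S_a$ the term of index $a$ is dominated
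by another one. The maximum principle gives $g_0(0)=O(T\log^2\h)$. The inverse
matrices are treated in the same way.
\end{proof}

We say that $q\in\Lambda$ is a \emph{fold} if $\Lambda$ is smooth at $q$ and its
projection has the form $(w,x')\mapsto(w^2,x')$. We say that $q$ is an
\emph{unramified node} if $\Lambda$ is there the union of two graphs meeting
cleanly along a hypersurface.

\begin{lemma}\label{models}
If the point of $\Lambda$ over $0$ is a fold or an unramified node, there is a
rational Stokes system at $0$.
\end{lemma}
\begin{proof}
Normalize $\varphi=0$ over $0$, so that the $B_a$ have residues in $GL_r(\LL)$.
There are two sheets, with $\varphi_{12}\sim cw^{3/2}$ or $cw^2$. So the Stokes
directions cut the circle into three or four intervals.

On the interval of index $\nu$, let $E_\nu\subset\LL^r$ be the $\kk$-span of the
columns of $\overline B_a$ attached to the sheet with smaller $\re\varphi$. The
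other columns span a $\kk$-form of $\LL^r/\LL E_\nu$. By \eqref{trans}, both
spaces depend only on $\nu$. For adjacent intervals $\nu,\nu'$, a sector
containing their common endpoint shows that $\LL^r=\LL E_\nu\oplus\LL E_{\nu'}$,
and that $E_{\nu'}$ maps onto the $\kk$-form of $\LL^r/\LL E_\nu$. In view of
(M1), it suffices to find a $\kappa$-form of $\LL^r$ containing all the $E_\nu$.

For a fold, the three intervals are pairwise adjacent, whence
$E_3\subset E_1\oplus E_2$.

For a node, we show that $E_\nu\subset\kappa^r$. Restrict $\M$ to the line. After
twisting by an exponential and changing the coordinate, we may assume that
$\varphi_1=0$, $\varphi_2=z^2/2$, and that the interval $\nu$ contains $z>0$. Put
$p=z-u$ and $\vartheta=\h^{-1}pu=z\partial-\h\partial^2$.

\smallskip\noindent
(a) \emph{There is a column $e$ of generators with $\vartheta e=Le$, where $L$ is
a matrix over $\kk_0$.} For a lattice $\M_0$, the module $\sum_k\vartheta^k\M_0$
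is coherent outside the origin by regularity, hence everywhere by (R2). For
suitable generators of it, $\vartheta e=(\lambda+R)e$, with
$\lambda=\diag(\lambda_i)$ constant and $R$ of norm close to $0$. Here we use the
Banach algebra norm of \cite{BK} at the origin, which is a weighted $\ell^1$ norm
on the monomials $p^au^b\h^k$.

The operator $\mathsf d=[\vartheta-\lambda,\,\cdot\,]$ is diagonal on matrix
monomials, with eigenvalues $a-b-\lambda_i+\lambda_j$. So it has a bounded
inverse on the monomial complement of its kernel. By contraction, solve
$\mathsf dQ-R'=R'Q-QR-R$ with $R'$ in the kernel and $Q$ in the complement.
Replacing $e$ by $(1+Q)e$ replaces $R$ by $R'$.

Let $W_k\subset\W(0)$ be the part where $a-b=k$, and put
$M_i=\sum_jW_{\lambda_i-\lambda_j}e_j$. This module contains $e_i$ and is stable
under $\vartheta$. Since $pu=\h\vartheta$, the space $M_i/\h M_i$ is
finite-dimensional. Each element of $M_i$ is thus a $\C[[\h]]$-combination of
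finitely many fixed ones. The Taylor coefficients of their coordinates in the
basis $f$ lie in $\kk$, so by faithful flatness the combination can be taken over
$\kk_0$. Hence $\sum M_i$ is finite over $\kk_0$, which proves (a).

\smallskip\noindent
(b) Let $\beta$ be a column of $B_a$ attached to $\varphi_1$, where $S_a$ contains
a point $z_0>0$ close to $0$. Write $e=Pf$ and put $\eta=P\Psi\beta$. Near $0$,
this function satisfies $z\eta'-\h\eta''=L\eta$ up to a small error. Near $z_0$
it realizes a formal solution, which must be $e^{-\h\partial^2/2}z^Lc$ for a
column $c$ over $\kk$. By Laplace's method, the same series is realized by the
exact solution
\[
\eta_0(z)=(2\pi\h)^{-1/2}\int_{\mathbb R}e^{-\sigma^2/2\h}(z+i\sigma)^Lc\,d\sigma .
\]
For solutions on $z\ge0$, the quantity $\mathcal E=|\eta|^2+\h|\eta'|^2$
satisfies $\mathcal E'\ge-C\h^{-1/2}\mathcal E$. So the smallness of
$\eta-\eta_0$ and of its derivatives propagates from $z_0$ back to $0$.

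Now $\eta_0^{(j)}(0)=\h^{(L-j)/2}h_j(L)c$ with $h_j$ entire, and this column has
entries in $\mathcal R$. Each $f_i$ is an $\Ot$-combination of finitely many
derivatives of $e$, and $\Psi(0)=1$. Hence $\overline\beta\in\kappa^r$.
\end{proof}

\section{Asymptotic solutions II}

We keep the preceding notation. Until Theorem~\ref{transport}, we assume that
$n\ge2$ and that
\begin{equation}\label{generic}
\parbox{0.82\textwidth}{over the complement of an analytic set $Z\subset X$ of
codimension $\ge2$, each point of $\Lambda$ is smooth and unramified, or a fold,
or an unramified node.}
\end{equation}

A \emph{connection} is a family $D=(\delta+E_\delta)_\delta$ of operators on
$\K^r$, where $\delta$ runs over the derivations of $\LL$ over $\kappa$, and the
$E_\delta$ are matrices over $\K$ of degree bounded above. We drop the index
$\delta$. The degree of a family means the supremum of its degrees, so that all
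exponential rates below are independent of $\delta$. Let $D_B$ be the connection
annihilating the columns of a basis $B$.

For a vector $c$ and a matrix $E$, put $\deg_xc=\deg\Psi(x)c$ and
$\deg_xE=\deg\Psi(x)E\Psi(x)^{-1}$. When not identically $-\infty$, these are
Lipschitz functions of $x$, uniformly in $c$ and $E$, by \eqref{lip}. They are
plurisubharmonic, being locally uniform limits of such functions.

We say that $D$ is \emph{bounded} at $x$ if $\deg_xDc\le\deg_xc$ for all $c$. This
is a closed condition on $x$, and $D_{\Psi(x)^{-1}}$ is bounded at $x$. We say
that $D$ is \emph{adapted} at $x\notin\Delta$ if $\deg_x(D-D_B)<0$ for a WKB
basis $B$ at $x$. By \eqref{trans} and $\delta H_0=0$, this does not depend on
$B$. It is an open condition, and it implies boundedness.

\begin{lemma}\label{conn}
\begin{enumerate}[{\rm(i)}]
\item If $D$ is adapted on the boundary of a linear disc, it is bounded on the
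disc.
\item Each point of $X\setminus Z$ has a neighborhood $U$ and a connection which
is adapted on $U\setminus\Delta$.
\item If $D,D'$ are adapted on $U\setminus\Delta$, then $\deg_x(D-D')<0$ on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\max(0,\sup_c(\deg_xDc-\deg_xc))$ is continuous. Off $\Delta$
it is locally $\max(0,\deg_x(D-D_B))$. So it is subharmonic on the disc outside a
finite set, hence on the whole disc.

(ii) Near the point, $\pi_*\M$ splits according to the points of the fibre of
$\Lambda$. By \eqref{lip}, $\Psi$ agrees there with the direct sum of the matrices
given by Lemma~\ref{psi} for the summands, up to a gauge transformation over
$\Ot$, a constant right factor and a small error. So we may treat one summand.
The unramified smooth case is clear.

In the other cases, Lemma~\ref{models} and (M2) give bases with $H_{ab}$ over
$\kappa$. The $D_{B_a}$ then coincide. This connection $D$ is adapted on a circle,
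and on the nearby parallel circles. By (i), it is bounded on a connected
neighborhood $U$ of the closed disc. On $U\setminus\Delta$, the local functions
$\deg_x(D-D_B)$ are plurisubharmonic and $\le0$. The set where they vanish is
therefore open and closed. It misses the circle, so it is empty.

(iii) follows from the maximum principle.
\end{proof}

The next proof adapts the $\bar\partial$-proof of Hartogs' theorem.

\begin{proposition}\label{hartogs}
There is a neighborhood $X'$ of $0$ such that every compact set
$K'\subset X'\setminus\Delta$ admits a connection adapted on $K'$.
\end{proposition}
\begin{proof}
Choose linear coordinates and a polydisc $\Pi$, whose first two radii equal
$\rho$, such that $Z$ misses
$K=\overline\Pi\setminus\{|x_1|,|x_2|<\rho/2\}$. Given a compact
$K'\subset\Pi\setminus\Delta$, choose a compact connected union of finitely many
balls $K''\subset\Pi\setminus Z$, with connected interior, which contains $K'$ in
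its interior and meets $\{|x_2|>\rho/2\}$.

Build a finite partition of unity $(\chi_\alpha)$ near $\overline\Pi$, with
connections $\delta+E_\alpha$, in three steps. First cover $K$ by neighborhoods
as in Lemma~\ref{conn}~(ii), independently of $K'$. Then extend the partition
over $K''$ in the same way. Finally, given $\e>0$, cover the rest by balls of
radius $\e$, each with a connection bounded at its centre. Each step leaves the
partition unchanged near the set already covered. Put
\[
\zeta=\Psi\Bigl(\sum\chi_\alpha E_\alpha\Bigr)\Psi^{-1},\qquad
\omega=\Psi\Bigl(\sum d\chi_\alpha\,E_\alpha\Bigr)\Psi^{-1}.
\]
Locally, $\omega$ involves only the differences $E_\alpha-E_\beta$. So $\omega$
and its derivatives have degree $\le-c$ on $K$, degree $\le-c'$ on $K''$, and
degree $\le C\e$ on $\overline\Pi$. Here $c,c',C>0$ are independent of $\e$, and
$c$ is independent of $K'$.

Let $\zeta_*$ be the Cauchy integral of $\zeta$ over the distinguished boundary of
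$\Pi$, and put $b=\zeta-\zeta_*$. Denote by $S_j$ and $T_j$ the Cauchy transforms
in $x_j$ over the circle and over the disc. As $\bar\partial\zeta=\omega^{0,1}$,
the Cauchy-Pompeiu formula gives
\[
b=\sum_jS_1\cdots S_{j-1}T_j\,\omega_{\bar\jmath}.
\]
Hence $\deg b\le C\e$ on $\Pi$. Where $|x_2|>\rho/2$, only values on $K$ enter, so
$b$ and its first derivatives have degree $\le-c$. The holomorphic form
$\Psi\,d(\Psi^{-1}\zeta_*\Psi)\,\Psi^{-1}$ thus has degree $\le-c$ there, and
therefore on all of $\Pi$ by the maximum principle. Put $E=\zeta_*(0)$. By
\eqref{lip},
\[
\deg(\zeta_*-\Psi E\Psi^{-1})\le-c/2
\]
on a ball $X'\subset\Pi$ independent of $K'$ and $\e$.

On each ball in $K''$, the function $b$ is holomorphic up to an error of degree
$\le-c'$. The three-balls inequality, applied along finite chains, gives
$\deg b\le-\gamma\min(c,c')+C\e$ on $K'$, with $\gamma>0$ independent of $\e$.
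For small $\e$ this is negative. At each point of $K'$, the connection
$\delta+\sum\chi_\alpha E_\alpha$ is adapted. Hence so is $\delta+E$, if
$K'\subset X'$.
\end{proof}

\begin{lemma}\label{descent}
Let a connected algebraic group $U$ act on an affine space, all defined over
$\kappa$. Let $H$ be an $\LL$-point such that $\delta H$ is tangent to the orbit
$UH$ for every $\delta$. Then $UH$ contains a $\kappa$-point.
\end{lemma}
\begin{proof}
Let $V$ be the Zariski closure of $H$ over $\kappa$. Its tangent space at the
generic point $H$ consists of the $\delta H$. So the action map on $U\times V$ has
generic rank $\dim UH$. The irreducible $\kappa$-variety $\overline{UV}$ therefore
has this dimension, and contains $UH$ as a dense open subset. Its
$\kappa$-points are dense.
\end{proof}

\begin{theorem}\label{transport}
Let $Y$ be a line through $0$ over which $\Lambda$ lies in the zero section. Then
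$\Psi(y)^{\pm1}$ is moderate for every $y\in Y$ near $0$.
\end{theorem}
\begin{proof}
We may take $\varphi=0$ over $Y$. Let $y\in Y\cap X'$, and let $(S_a,B_a)$ be the
union of a Stokes system at $0$ and one at $y$. By the last assertion of
Lemma~\ref{psi}, $\deg\Psi(y)^{\pm1}\le0$. So all the residues $\overline H_{ab}$
are defined, including those between the two systems.

By Proposition~\ref{hartogs}, some $D$ is adapted on two small circles, one in
each of the two lines. Let $\eta_a$ be the matrix of $D-D_{B_a}$ in the basis
$B_a$. Both connections are bounded at the vertex of $S_a$, by
Lemma~\ref{conn}~(i) and by closedness, so $\deg\eta_a\le0$. Moreover
$\deg(\eta_a)_{ij}+\re\varphi_{ij}<0$ on the arc of the circle in $S_a$. As the
edges are not Stokes directions and the sectors are short, $\re\varphi_{ij}<0$ on
this arc implies $\re\varphi_{ij}<0$ on $S_a$. Hence $\overline\eta_a$ lies in the
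Lie algebra of $U_a$. Applying $D$ to $B_b=B_aH_{ab}$ gives
\[
\delta\overline H_{ab}=\overline H_{ab}\,\overline\eta_b-\overline\eta_a\overline H_{ab}.
\]
By Lemma~\ref{descent} for $U=\prod U_a$, a modification (M1) puts all the
$\overline H_{ab}$ in $GL_r(\kappa)$. Take $S_a$ at $y$ and $S_b$ at $0$. Then
$\Psi(y)=(\Psi(y)B_a)H_{ab}B_b^{-1}$, and Lemma~\ref{max} concludes the proof.
\end{proof}

\section{Statement of the main theorems}

Let $\Lambda$ be a Lagrangian variety. A point is a \emph{node} if $\Lambda$ is
there the union of two smooth branches meeting cleanly along a hypersurface. Let
$\Sigma(\Lambda)$ be the union of those components of the singular locus which
have codimension one in $\Lambda$ and whose generic point is not a node.

\begin{theorem}\label{main}
Let $\cL_i\in\Db_{\rm rh}(\W_\X)$ have support $\Lambda_i$ $(i=0,1)$, and put
$F=\rhom_{\W_\X}(\cL_1,\cL_0)$. Assume that $\Sigma(\Lambda_0)\cap\Lambda_1$ and
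$\Lambda_0\cap\Sigma(\Lambda_1)$ are discrete. Then:
\begin{enumerate}[{\rm(i)}]
\item $F$ is $\C$-constructible over $\kk$, and
$SS(F)\subset C(\Lambda_0,\Lambda_1)$;
\item the duality morphism \eqref{dual} is an isomorphism;
\item $F\otimes_\kk\widehat\kk\simeq
\rhom_{\widehat\W_\X}(\widehat\cL_1,\widehat\cL_0)$;
\item if the $\cL_i$ are in degree $0$, then $F$ is perverse and
$SS(F)=C(\Lambda_0,\Lambda_1)$.
\end{enumerate}
\end{theorem}

The hypothesis holds if the $\Lambda_i$ are normal, and it always holds if
$\dim\X=2$. The next theorem shows that no other plane curve singularity can be
admitted along with the node, and that ``discrete'' cannot be weakened to ``of
dimension at most one''.

\begin{theorem}\label{counter}
Let $\Gamma\subset T^*\C$ be a reduced singular curve germ other than a node. Put
$m=2$ if $\Gamma$ is an ordinary cusp, and $m=1$ otherwise. On an open subset of
$T^*\C^{1+m}$, there are a regular holonomic module $\cL_1$ with support
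$\Lambda_1=\Gamma\times\C^m$ and a simple module $\cL_0$ along a smooth Lagrangian
$\Lambda_0$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\Lambda_0\cap\Lambda_1$ is a curve, at each point of which the stalk of
$\mathcal Ext^{m+1}_\W(\cL_1,\cL_0)$ has infinite dimension over $\kk$;
\item the microsupport of $\rhom_\W(\cL_1,\cL_0)$ is not contained in
$C(\Lambda_0,\Lambda_1)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{main}}

We first turn Theorem~\ref{transport} into an algebraic statement. Use coordinates
$(z,y;\zeta,v)$ on $T^*(\C^{n-1}\times\C)$, and fix a rational $s\in(0,1)$. For a
germ $c\in\Ot$ at $0$, let $\nu(c)$ be the least value of $s|\alpha|+l$ over its
monomials $z^\alpha y^j\h^l$.

\begin{lemma}\label{operator}
Let $e$ be a germ at the origin of a regular holonomic module $\M$ with support
$\Lambda$. Assume that $0\notin\Sigma(\Lambda)$ and that
$\Lambda\cap\{z=0\}\subset\{\zeta=v=0\}$. Then $e$ is annihilated by an operator
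\[
\h^Nv^k-\sum_ic_iR_i,\qquad c_i\in\Ot(0),\quad R_i\in\W(0),\quad \nu(c_i)>N+ks .
\]
\end{lemma}
\begin{proof}
(a) We reduce to the case where \eqref{generic} holds. Write $(x;u)$ for
$(z,y;\zeta,v)$. Let $Q$ be a variable symmetric matrix, with dual coordinates
$P_{ij}$. Consider $\M\underline\boxtimes\Ot_Q$ in the symplectic coordinates
\[
\bigl(x+Qu,\ Q;\ u,\ P_{ij}-u_iu_j/(1+\delta_{ij})\bigr),
\]
counting $Q$ among the variables $z$. The hypotheses persist, and setting $Q=0$ in
the conclusion gives the conclusion for $\M$.

At a point of a smooth branch of $\Lambda$, the Jacobian of the new projection is,
up to a nonzero factor, $\det(Q_0+Q')$. Here $Q'$ is a principal block of $Q$ in
suitable linear coordinates, and $Q_0$ is symmetric. This polynomial in $Q$ is
nonzero and reduced. So the ramification divisor is reduced, hence generically
consists of folds, and the generic nodes are unramified. This is \eqref{generic}.

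\smallskip\noindent
(b) Replace $\M$ by $(\W e)^{n+2}$, and use the notation of the last two sections
on asymptotics. Over the fraction field of $\Ot_0$, choose a cyclic vector $g$ for
$\partial_y$, and write $\partial_y^rg=\sum_{j=1}^ra_j\partial_y^{r-j}g$. Put
\[
\gamma=\max\bigl(0,\max_j(-\nu(a_j)/j)\bigr).
\]
We claim that $\gamma<1-s$. Suppose not. Substitute $z=\h^sz_1$ and let $y$ be
near $y_1$, where $y_1$ is close to $0$ and $(z_1,y_1)$ avoids the zeros of the
initial forms of the finitely many numerators and denominators involved. After a
gauge transformation bounded, with its inverse, by a power of $\h$, the columns of
$\Psi$ solve a companion system
\[
\h^\gamma\partial_y\sigma=(M(y)+o(1))\sigma,
\]
where $M(y_1)$ is not nilpotent.

After a rotation of $y-y_1$, some eigenvalue of $M=M(y_1)$ has positive real part.
Lyapunov's equation then gives $\mu>0$ and a Hermitian form $H$, taking a positive
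value, with $M^*H+HM>\mu H$. So some solution is multiplied by at least
$\exp(c\h^{-\gamma})$, $c>0$, along a fixed short segment. On the other hand, go
from one end of the segment to $z=0$, then along $\{z=0\}$, then to the other end.
Theorem~\ref{transport} and the last assertion of Lemma~\ref{psi} bound this growth
by $\exp(\e\h^{s-1})$ for every $\e>0$. This contradiction proves the claim.

\smallskip\noindent
(c) Since $\partial_y$ does not decrease $\nu$ on functions, it decreases the
valuation $\sum b_j\partial_y^jg\mapsto\min_j(\nu(b_j)-j\gamma)$ by at most
$\gamma$. Hence $v^ke=\sum c_if_i$ with $\nu(c_i)\ge k(1-\gamma)-C$, where $C$ is
independent of $k$. Scale $f$ so that $\W(0)e\subset\sum\Ot(0)f_i$, and choose $N$
with $\h^Nf_i\in(\W(0)e)^{n+2}$. As $1-\gamma>s$, it remains to take $k$ large,
multiply by $\h^N$, and project to the first summand.
\end{proof}

\begin{proposition}\label{conic}
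Let $\M$ be regular holonomic on an open subset of $T^*X$, with support $\Lambda$.
If $\Sigma(\Lambda)\cap X$ is discrete, then $\M$ has no slopes along $X$.
\end{proposition}
\begin{proof}
Suppose that $C^s(e)$ is not conic. By Lemma~\ref{invol}, it contains a small curve
on which $\xi\,dx$ is nowhere zero. We may assume that this curve projects
isomorphically onto a smooth curve $Y\subset X\cap\Lambda$ which misses
$\Sigma(\Lambda)$. Choose coordinates $x=(x',y)$, $u=(u',v)$ with $Y=\{x'=0\}$. The
curve is then $y\mapsto(0,y;\xi(y))$, and the last component $\eta(y)$ of $\xi(y)$
is nonzero.

Fix $y_0\in Y$. In the formal ring at that point, with $t^q=\h$ and $qs$ an
integer, use the variables $x'$, $y-y_0$ and $\tilde u=u-\h^s\xi(y_0)$. They obey
the usual commutation rules. Let $w_\e$ give weight $\e$ to $x'$ and $y-y_0$, and
weight $s+\e$ to $\tilde u$. For $P$ in the left ideal generated by $\I$, the form
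$\ini_sP$ vanishes when these variables vanish, because our point lies in
$C^s(e)$. By Lemma~\ref{standard}, for all small $\e>0$,
\begin{equation}\label{nounit}
\ini_{w_\e}P\text{ is not a nonzero multiple of a power of }t,\quad
\text{for any }P\in\I_{y_0}.
\end{equation}
Fix $\e$ such that \eqref{nounit} holds for uncountably many $y_0$.

Let $g(x')$ be a generic homogeneous polynomial of degree $d$, with $(d-1)\e\ge s$.
Put $z=u'-dg(x')$ and $\zeta=-x'$. Then $(z,y;\zeta,v)$ are new quantized symplectic
coordinates. The set $\Lambda\cap\{z=0\}$ contains $Y$ and has dimension one. Off
$\{x'=0\}$, this follows by counting dimensions, since $g\mapsto dg(x')$ is onto.
On $\{x'=0\}$, the set is an isotropic subvariety of the $(y,v)$-plane. So it
coincides with $Y$ near all but countably many $y_0$.

We can thus apply Lemma~\ref{operator} at a point where \eqref{nounit} holds. Since
$w_\e(z_j)\ge s$, we have $w_\e(c_iR_i)\ge\nu(c_i)>N+ks$. The operator of the lemma
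therefore has initial form $\eta(y_0)^k\h^{N+ks}$, which contradicts
\eqref{nounit}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The hypothesis passes to unions of components of the $\Lambda_i$. So we may assume
that the $\cL_i$ are in degree $0$. In (R3),
$\cL_1\underline\boxtimes\mathrm D'_{\rm w}\cL_0$ is, up to a shift, a regular
holonomic module with support $\Lambda_1\times\Lambda_0$. The set
\[
\Sigma(\Lambda_1\times\Lambda_0)=
(\Sigma(\Lambda_1)\times\Lambda_0)\cup(\Lambda_1\times\Sigma(\Lambda_0))
\]
meets the diagonal in a discrete set. A quantized symplectic transformation locally
takes $\mathcal C_\Delta$ to $\Ot_X$. Propositions~\ref{conic} and~\ref{noslope}
give (i), (iii) and (iv), and (R5) gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{counter}}

On a disc $Y$ with coordinate $y$, put $\G=\Ot_Y[t]$, where $t^q=\h$. Its sections
are the Laurent series $\sum f_kt^k$ with $|f_k|\le C^{k+1}k!^{1/q}$ locally, for
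$k\ge0$.

\begin{lemma}\label{ode}
Let $T=B(y,t)+t^d\partial_y$, where $0<d<q$ and $B$ is an $r\times r$ matrix of
power series in $\G(Y)$ with $B(y,0)$ invertible. Let $y_0\in Y$ and
$0\ne b\in\C^r$. Then the germs $(y-a)^{-1}b$, $a\in Y\setminus\{y_0\}$, are
linearly independent over $\kk[t]$ modulo $T\G^r_{y_0}+\G(Y)^r$.
\end{lemma}
\begin{proof}
Suppose that $Tf=h+\sum_ic_i(t)(y-a_i)^{-1}b$, with $f\in\G^r_{y_0}$ and
$h\in\G(Y)^r$. Multiplying by a power of $t$, we may assume that the $c_i$ are
power series and $c_1(0)\ne0$. The coefficients $f_k$ are determined recursively,
and they are meromorphic on $Y$ with poles at the $a_i$. By induction, $f_k$ is
holomorphic for $k<0$, and has a pole of order at most $\lfloor k/d\rfloor+1$ at
$a_1$ for $k\ge0$. Moreover, the coefficient of $(y-a_1)^{-l-1}$ in $f_{dl}$ is
\begin{equation}\label{pole}
l!\,B(a_1,0)^{-l-1}c_1(0)\,b .
\end{equation}
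With $t^d$ in the role of $\h$, the operator $T$ is a matrix over $\W(0)$ whose
symbol is invertible on the zero section. Hence $|f_k|\le C^{k+1}k!^{1/d}$ on
compact subsets of $Y\setminus\{a_i\}$. Near $y_0$, the same bound holds with the
smaller exponent $1/q$. By the two-constants theorem, it holds with an exponent
less than $1/d$ on a circle around $a_1$. Cauchy's formula then contradicts
\eqref{pole}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{counter}]
Let $f(x,u)$ be a reduced equation of $\Gamma$, of multiplicity $\mu$. If $\mu=2$,
choose linear symplectic coordinates in which its quadratic part is $u^2$, and let
$\beta$ be the coefficient of $x^3$. The cusp is the case $\beta\ne0$. Put
\[
\cL_1=\bigl(\W/\W(f-\h)\bigr)\underline\boxtimes\,\Ot_{\C^m},\qquad
\cL_0=\Ot e^{g/\h}.
\]
Here $\C^m$ has the coordinate $y$, or $(z,y)$ for the cusp, and $g$ is given in the
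table below. Since $f$ is reduced, $\cL_1$ is simple at the smooth points of its
support. Hence it is regular holonomic.
\[
\begin{array}{l|l|l|l}
&g&\text{weights}&s\\\hline
\mu\ge3&yx^2/2&w(x)=1/\mu&2/\mu\\
\mu=2,\ \beta=0&yx^3/3&w(x)=1/4&3/4\\
\mu=2,\ \beta\ne0&y(z^5+x^2z)&w(x)=1/3,\ w(z)=1/6&5/6
\end{array}
\]
With $w(y)=0$ and $w(\h)=1$, the function $g$ is homogeneous of weight $s<1$.

The complex $F=\rhom(\cL_1,\cL_0)$ is the Koszul complex on $\Ot$ of the commuting
operators
\[
P_1=f(x,\h\partial_x+g_x)-\h,\qquad P_2=\h\partial_z+g_z,\qquad
\nabla=\h\partial_y+g_y,
\]
where $P_2$ occurs only for the cusp. As $s<1$, the derivatives do not contribute to
the parts of lowest weight of the $P_i$. In the first two cases, this part is
$c(y)x^{\mu}-\h$ or $c(y)x^4-\h$, with $c\not\equiv0$. For the cusp, these parts are
\[
4y^2x^2z^2+\beta x^3-\h\qquad\text{and}\qquad y(5z^4+x^2).
\]
Let $y$ stay in a small generic disc $Y$. For $\h=0$, these polynomials vanish
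together only at $x=z=0$. For $\h=1$, the function $g_y$ is nonzero at all their
common zeros; for the cusp it equals $-4z^5$ there.

Shrink the ambient open set so that $\Lambda_0\cap\Lambda_1=Y$. By the division
theorem, the Koszul complex of the $P_i$ on $\Ot(0)$ has cohomology only in degree
$m$. After shrinking $Y$, this cohomology is free over $\Ot_Y(0)$, with a basis of
monomials $e_j$ taken from the quotient by the polynomials above. Division does not
lower weights, since it can be performed successively on initial forms. In the basis
$\h^{-w(e_j)}e_j$, defined over $\kk[t]$ for a suitable $q$, we get
\[
\nabla=\h^s\bigl(B(y,t)+t^d\partial_y\bigr),\qquad d=q(1-s).
\]
The eigenvalues of $B(y,0)$ are the values of $g_y$ at the common zeros for $\h=1$,
so they are nonzero. Lemma~\ref{ode} gives (i).

If (ii) failed, $F$ would be weakly constructible by (R6). The sheaf $\G^r/T\G^r$
would then be constant near some closed disc. As $T$ is injective, (R4) would show
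that sections of $\G^r$ on this disc span the stalk at its centre. This contradicts
Lemma~\ref{ode}.
\end{proof}

\begin{remark}
The microsupport estimate also fails over $\widehat\W$. Take the product of two
copies of $\W/\W(x^3+u^3-\h)$ and of $\Ot_\C$, and take
$g=((1+y)x_1^2+(1-y)x_2^2)/2$ near $y=0$. The same computation gives a matrix
$B(y,0)$ with eigenvalues $(a_+^2-a_-^2)/2$, where $a_\pm^{-3}=1+(1\pm y)^3$. Its
determinant has an isolated zero at $y=0$, so the formal solution complex is a
nonzero skyscraper. But each of the nine components of $\Lambda_1$ meets
$\Lambda_0$ cleanly along the $y$-axis. So $C(\Lambda_0,\Lambda_1)$ is the conormal
bundle of this axis, and it contains no whole cotangent fibre.
\end{remark}

\section{Serre functors on symplectic manifolds}

Theorem~\ref{counter} rules out deducing global finiteness from constructibility.
Nor does the theorem on good modules apply: a regular module along a compact smooth
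Lagrangian whose monodromy has $\h$ as an eigenvalue has no global lattice. We use
local $\A$-lattices instead, without gluing them.

\begin{theorem}\label{global}
Let $\cL_0,\cL_1\in\Db_{\rm hol}(\W_\X)$, and assume that
$\supp\cL_0\cap\supp\cL_1$ is compact. Then the spaces
$\operatorname{Ext}^j_{\W_\X}(\cL_1,\cL_0)$ are finite-dimensional over $\kk$, and
\[
\operatorname{Ext}^j_{\W_\X}(\cL_1,\cL_0)\otimes_\kk\widehat\kk\simeq
\operatorname{Ext}^j_{\widehat\W_\X}(\widehat\cL_1,\widehat\cL_0).
\]
Moreover, \eqref{dual} identifies $\operatorname{Ext}^j_{\W_\X}(\cL_1,\cL_0)$ with
the dual of $\operatorname{Ext}^{\dim\X-j}_{\W_\X}(\cL_0,\cL_1)$.
\end{theorem}
\begin{proof}
For the first two assertions, (R3) and d\'evissage reduce us to $F=\rhom(\M,\cL)$,
where $\M$ is holonomic, $\cL$ is simple along a smooth Lagrangian $X$, and
$X\cap\supp\M$ is compact. Choose finitely many families of concentric closed
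coordinate balls $K_i^\rho\subset X$, $1\le\rho\le2$, such that the interiors of the
$K_i^1$ cover this compact set. We take them so small that $(\W,\cL)$ is isomorphic
to $(\W_{T^*X},\Ot)$ near any union of balls with a common point. We also require
that, near $K_i^2$, some $\A$-lattice $\N_i$ of $\M$ has a bounded resolution
$\mathcal P_i$ by direct summands of finite free modules.

For a nonempty set of indices $I$, put $K_I^\rho=\bigcap_{i\in I}K_i^\rho$ and
$\mathcal P_I=\mathcal P_{\min I}$, and consider the complex of DFN $\kk_0$-modules
\[
E_I^\rho=\Gamma\bigl(K_I^\rho;\mathcal{H}om_\A(\mathcal P_I,\Ot(0))\bigr).
\]
The complexes $\mathcal P_I[\h^{-1}]$ all resolve $\M$, and $\W$ is acyclic on the
$K_I^2$. So the \v Cech differential lifts to a twisting cochain \cite{TT}, that is,
to maps $\mathcal P_J[\h^{-1}]\to\mathcal P_I[\h^{-1}]$ for $I\subsetneq J$. They make
$\bigoplus_I(E_I^\rho\otimes\kk)[1-|I|]$ a complex representing $R\Gamma(X;F)$, for
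every $\rho$. These maps are finite in number, and the induced differentials
strictly increase $|I|$. Hence, for large $N$ independent of $\rho$,
\[
E^\rho=\bigoplus_I\h^{-N|I|}E_I^\rho\,[1-|I|]
\]
is a subcomplex.

The complex $E^\rho/\h E^\rho$ has a finite filtration whose graded pieces are, up
to shifts, the
\[
R\Gamma\bigl(K_I^\rho;\rhom_{\mathcal D}(\N_i/\h\N_i,\cO)\bigr),\qquad i=\min I .
\]
The coefficients are constructible by (R7), and the $K_I^\rho$ are sublevel sets of
a proper subanalytic function. So these pieces are independent of $\rho$ in some
interval $(1,1+\e)$. For $\rho'<\rho$ in this interval, the restriction
$E^\rho\to E^{\rho'}$ is a quasi-isomorphism both modulo $\h$ and after inverting
$\h$. It is therefore a quasi-isomorphism. It is also nuclear, and (R4) gives
finiteness.

It follows that $E^\rho\otimes\widehat\kk_0$ is quasi-isomorphic to the completion
of $E^\rho$. As $\rho$ decreases, these completions are interleaved with the
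analogous complexes built from the sheaf $\cO[[\h]]$. After inverting $\h$, the
latter compute the formal Ext groups. This proves the second assertion.

Finally, the pairing defined by \eqref{dual} comes from (R3) and the composition of
morphisms, so it is compatible with passing to $\widehat\W$. Over $\widehat\kk$ it
is perfect, by (R7) and Verdier duality. Hence it is perfect over $\kk$.
\end{proof}

\begin{corollary}
If $\X$ is compact, $\Db_{\rm hol}(\W_\X)$ and $\Db_{\rm rh}(\W_\X)$ are Calabi-Yau
categories of dimension $\dim_\C\X$ over $\kk$.
\end{corollary}

\end{document}
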